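# Quasicrystals. The Structures That Ammann Lines Can Enforce

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper the structures enforced by an arbitrary local rule for Ammann lines are described, with no assumption on the spacing of the lines. If a rule in $L$ directions fixes the frequencies of patches, its structure is given, up to a bounded number of sheets, by regions with null boundaries in an inverse limit of nilmanifolds of step at most $L-2$. Every rule that can be satisfied has a structure of this kind, with measurable regions. The same holds for planes in space. The step $L-2$ is attained, and $L-3$ is attained by rules that fix the frequencies. In particular, five Fibonacci families of coloured lines can enforce a structure that no regions in a torus describe.

## 1. Introduction

The Penrose tiles [1] can be marked with segments that join into five families of straight lines, the Ammann lines [2]. With $\tau=(1+\sqrt5)/2$, the lines of one family lie at the points

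$$x_n=n+\alpha+\frac1\chi\left\lfloor\frac{n+\beta}{\sigma}\right\rfloor ,\qquad \sigma=\chi=\tau. \tag{1}$$

Gulyaev [3] kept two of the families and wrote the Penrose quasicrystal as a decoration of their cells by 23 bases. The basis of a cell is found by locating its two phases among 23 polygonal regions of a torus. He proposed the same technique for every matching, in the plane or in space, whose Ammann lines are periodic or obey a law of the form (1). The proposal takes that law as given, and it presumes that the phases determine the bases.

Much is now known about particular structures. Local rules for $n$-fold symmetries were studied by Socolar [4] and Olami [5]. Boyle and Steinhardt [6] constructed the self-similar Ammann patterns of degree two with irreducible reflection symmetry. Porrier and Fernique [7] drew Ammann lines on a class of octagonal tilings. Toral regions for Wang tilings were found by Labbé [8], and Wang tiles for every quadratic irrational by Kari, Labbé and Mostert [9]. The closest work is that of Akiyama, Hamada and Ito [10]. They classified all solutions of one rule in three directions and showed that those of irrational slope obey a law like (1). Each of these works starts from a chosen structure or a chosen rule. We know of no earlier result on what an arbitrary rule for Ammann lines can enforce.

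In this work that question is answered. Theorem 1 gives a description by regions for every rule, in every dimension, without assuming (1). The torus is replaced by a nilmanifold, and a bounded number of sheets is allowed. Theorem 2 shows that nilmanifolds cannot be avoided, even when (1) holds, and that the bound on their step is sharp. The main tools are the Host–Kra structure theorem [11–13] and the Cauchy–Schwarz argument for linear forms of Gowers and of Green and Tao [14].

## 2. 1D quasicrystals

A *chain* is a subset of $\mathbb R$, unbounded in both directions, whose gaps belong to a fixed finite set of lengths and whose points carry colours from a fixed finite set. Chains form a compact metric space with the flow $T_t\xi=\xi-t$.

A *$k$-step nilflow* is the translation flow of a one-parameter subgroup on a compact quotient of a $k$-step nilpotent Lie group. A *pro-nilflow* is an inverse limit of ergodic nilflows. For $k=1$ it is a rotation of a compact abelian group.

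A *description of step $k$* of an ergodic measure on chains consists of a $k$-step pro-nilflow $(Z,\lambda)$ and a measurable map $\Gamma$ from $Z$ to $m$-element sets of chains, with $\Gamma(T_tz)=T_t\Gamma(z)$. The measure must be the law of a uniformly chosen element of $\Gamma(z)$, where $z$ has law $\lambda$. The elements of $\Gamma(z)$ are the *sheets*. To a set $Q$ of chains corresponds the region $U_Q=\{z:\Gamma(z)\cap Q\neq\emptyset\}$. For $m=1$,

$$T_t\xi\in Q\iff T_tz\in U_Q , \tag{2}$$

which is the form of the formulas in [3]. For the chain (1), $Z$ is a two-dimensional torus and $m=1$.

The description is *regular* if $\Gamma$ extends to all of $Z$, with nonempty compact values and closed graph, and is continuous almost everywhere. Then a closed set $Q$ with null boundary has a closed region $U_Q$ with null boundary. Indeed, a continuity point $z$ with $\Gamma(z)\cap\partial Q=\emptyset$ does not lie on $\partial U_Q$.

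For a bounded function $f$ on an ergodic flow, the Host–Kra seminorm is given by

$$\|f\|_k^{2^k}=\lim_{H_k\to\infty}\cdots\lim_{H_1\to\infty}\ \operatorname*{avg}_{0\le h_c\le H_c}\int\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}f\circ T_{\omega\cdot h}, \tag{3}$$

where $\mathcal C$ is complex conjugation. By the mean ergodic theorem, the limit is unchanged if each $h_c$ is rescaled or is replaced by the difference of two independent copies. We use the following theorem ([11, 12]; see [13, §§2.4, 3.1] for flows).

> An ergodic flow has a largest $k$-step pro-nilflow factor $\mathcal Z_k$, and $\|f\|_{k+1}=0$ if and only if $\mathbb E(f\mid\mathcal Z_k)=0$.

Fix $R$ larger than all gaps, and call the intervals $[t-R,t+R]$ *frames*. If two chains agree on a frame, their *splice* follows the first to the left of it and the second to the right. A nonempty set $C$ of chains is a *$K$-bundle* if:

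- it is closed under splicing;
- its members have at most $K$ different restrictions to each frame;
- it contains every chain that agrees with some member on each bounded interval.

Two chains that differ only on a bounded set are compared at their leftmost difference, using a fixed order of the symbols "no point", "colour 1", "colour 2", and so on. A member of $C$ is *minimal* if no bounded change turns it into a smaller member. Selecting least paths is a standard device of symbolic dynamics.

**Lemma 1.** *A $K$-bundle has at least one and at most $K^2$ minimal members. Two minimal members that agree on two frames agree between them.*

*Proof.* Fix $\xi\in C$. Let $\xi^n$ be the least of the finitely many members that equal $\xi$ outside $[-n,n]$. A subsequence is eventually constant on each bounded interval, and its limit lies in $C$. A bounded change that decreased the limit could be spliced into $\xi^n$ for large $n$. So the limit is minimal.

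If two members agree on two frames and differ between them, splicing the smaller middle part into the other member decreases it. This proves the last assertion. Finally, $K^2+1$ different minimal members would differ pairwise on some interval, and two of them would agree on the frames at both ends of it. This is impossible. ∎

## 3. 2D and 3D quasicrystals

Let $\ell_1,\dots,\ell_L$ be pairwise non-proportional linear forms on $\mathbb R^d$, each in the span of the others. In the plane this means $L\ge3$ directions. A *grid* is a tuple of chains $\xi=(\xi_1,\dots,\xi_L)$, drawn as the coloured hyperplanes $\ell_i(p)=x$, $x\in\xi_i$. Translation by $p$ acts on $\xi_i$ by $T_{\ell_i(p)}$.

An *Ammann rule* is a nonempty closed translation-invariant set $\Omega$ of grids with two properties.

1. For some $R$, a grid belongs to $\Omega$ if, for every $p$, it agrees with a grid of $\Omega$ on the $L$ frames centred at the points $\ell_i(p)$.
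2. For each radius, only finitely many sets of coloured hyperplanes, up to translation, occur as the set meeting a ball of that radius.

Any matching of finite local complexity whose tiles can be recovered locally from its Ammann lines gives such a rule. The Penrose matching is an example. Recoverability is essential, since hidden labels on tiles can enforce any effectively closed set of column sequences [15].

A *state* is a translation-invariant probability measure on $\Omega$. A rule has a single state exactly when it fixes the frequencies of all patches. A state is *locked* if almost no grid can be turned into another grid of $\Omega$ by a bounded change of one chain.

A *description* of a state consists of descriptions $(Z_i,\lambda_i,\Gamma_i)$ of its $L$ chains and an ergodic invariant measure $\lambda$ on $\prod Z_i$ with marginals $\lambda_i$. The state must be obtained by drawing $z$ from $\lambda$ and then choosing one sheet in each $\Gamma_i(z_i)$, uniformly and independently.

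Following [14], the *complexity* is the least $s$ such that, for each $i$, the other forms can be split into $s+1$ classes, none of which has $\ell_i$ in its span. In the plane $s=L-2$. For planes in general position in space, $s=\lceil (L-1)/2\rceil-1$. For the six icosahedral families this is $2$.

**Theorem 1.** *Let $\Omega$ be an Ammann rule of complexity $s$.*

*(a) Some ergodic state of $\Omega$ has a description of step $s$.*

*(b) Every locked ergodic state has a description of step $s$.*

*(c) If $\Omega$ has a single state, that state is locked and has a regular description of step $s$.*

**Lemma 2.** *Let $\mu$ be an ergodic state and $f$ a bounded function of $\xi_i$ with $\|f\|_k=0$. Let $B_1,\dots,B_k$ be bounded functions on $\Omega$, where $B_c$ is invariant under the translations along a vector $v_c$ with $\ell_i(v_c)\ne0$. Then*

$$\int fB_1\cdots B_k\,d\mu=0. \tag{4}$$

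*Suppose also that, for some $l$, we have $\ell_l(v_c)\neq0$ for all $c$. Then (4) remains true after multiplying the integrand by any bounded $\mathcal Z_{k-1}$-measurable function of $\xi_l$.*

*Proof.* Each chain is ergodic under its own flow. We may take all functions real and bounded by $1$. For the second assertion, normalize $\ell_l(v_c)=1$ and put $\Psi=\mathbb E(fB_1\cdots B_k\mid\xi_l)$. The average in (3) for $\Psi$ equals

$$A=\operatorname*{avg}_h\int fB_1\cdots B_k\prod_{\omega\neq0}\Psi\circ T_{\sum\omega_ch_cv_c}\,d\mu .$$

Translate the integrand by $-\sum h_cv_c$. The factor $B_c$ is then independent of $h_c$. The factor with index $\omega$ is independent of each $h_c$ with $\omega_c=1$. Applying the Cauchy–Schwarz inequality once for each $h_c$ removes all these factors:

$$|A|^{2^k}\le\operatorname*{avg}_{h,h'}\int\prod_\omega f\circ T_{\sum\omega_c(h_c-h'_c)\ell_i(v_c)} .$$

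The right side tends to $\|f\|_k^{2^k}=0$. Hence $\|\Psi\|_k=0$, so $\mathbb E(\Psi\mid\mathcal Z_{k-1})=0$, which is the second assertion. The same computation without the factors $\Psi$ gives (4). ∎

*Proof of Theorem 1.* Let $\mu$ be an ergodic state. Let $z_i$ be the image of $\xi_i$ in its factor $\mathcal Z_s$, let $\mu_{i,z_i}$ be the conditional law of $\xi_i$ given $z_i$, and let $\lambda$ be the law of $z=(z_i)$.

For each of the $s+1$ classes in the definition of complexity, there is a vector annihilated by the class but not by $\ell_i$. By Lemma 2, each function $f_i(\xi_i)$ in $\int\prod f_i\,d\mu$ may therefore be replaced by $\mathbb E(f_i\mid\mathcal Z_s)$. Thus

$$\mu=\int\mu_{1,z_1}\otimes\dots\otimes\mu_{L,z_L}\,d\lambda(z). \tag{5}$$

Fix $i$ and write $y=(\xi_j)_{j\ne i}$. Let $C(y)$ be the set of chains that complete $y$ to a grid of $\Omega$. It is closed under splicing by property 1.

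Write $\ell_i=\sum_{j\neq i}\gamma_j\ell_j$. For hyperplanes meeting a common ball, the number $x_i-\sum\gamma_jx_j$ is invariant under translations. By property 2 it takes finitely many values for each radius. Given $y$, this confines the points of $\xi_i$ in any frame to a set of bounded size. Hence $C(y)$ is a $K$-bundle, with $K$ independent of $y$. There is also $\delta>0$, independent of $y$, such that points of two members of $C(y)$ either coincide or are at least $\delta$ apart.

Let $C_{\min}(y)$ be the set of minimal members. It depends equivariantly on $y$. It is Borel by the Lusin–Novikov theorem, since a member has only countably many bounded changes.

Suppose that $\xi_i\in C_{\min}(y)$ almost surely. By (5), the conditional law of $\xi_i$ given $(z,y)$ is $\mu_{i,z_i}$. By Lemma 1, this law is carried by at most $K^2$ chains. Its atoms of greatest weight form an invariant set. So, by ergodicity, $\mu_{i,z_i}$ is uniform on a set $\Gamma_i(z_i)$ of constant size. This conclusion concerns only the law of the chain $\xi_i$. If it holds for all $i$, then (5) is a description of step $s$.

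In a locked state $\xi_i\in C_{\min}(y)$ almost surely for all $i$. This proves (b).

For (a), start from any ergodic state. Keep $y=(\xi_2,\dots,\xi_L)$, replace $\xi_1$ by a uniformly chosen element of $C_{\min}(y)$, and pass to a typical ergodic component. The law of $y$ is ergodic, so it has not changed, and the conclusion above now holds for $\xi_1$. Do the same for $i=2,\dots,L$. No step changes the laws of the other chains, so at the end the conclusion holds for all $i$.

Part (c) is proved in Appendix A. ∎

**Theorem 2.** *In the plane the following hold.*

*(a) For each $L\ge4$, some rule in $L$ directions has a locked ergodic state with no description of step $L-3$.*

*(b) For each $L\ge5$, some rule in $L$ directions has a single state, and this state has no description of step $L-4$. Almost surely, each family obeys (1) up to scale.*

The two parts are proved by the following two examples.

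### 3.1 Example: polynomial colours on periodic lines

In both examples $s\ge2$ denotes a degree, $J=\{0,1,\dots,s,\infty\}$, and $\Delta$ is the forward difference. Put

$$\ell_j(p)=p_1+jp_2,\quad a_j=(-1)^{s-j}\binom sj\quad(0\le j\le s),\qquad \ell_\infty(p)=p_2,\quad a_\infty=-s!\,.$$

Then $\sum_{j\in J}a_j\ell_j^s=0$. Let $M$ be an integer that is sufficiently large in terms of $s$.

Let $V$ be the affine space of tuples $\Phi=(\Phi_j)_{j\in J}$ of real polynomials such that

$$\Phi_j(t)=\frac{a_j}{s!\,\tau}\,t^s+\text{lower terms},\qquad \sum_{j\in J}\Phi_j(\ell_j(p))=0. \tag{6}$$

For $k<s$, the coefficients of degree $k$ range over $V^k=\{b:\sum b_j\ell_j^k=0\}$, which has dimension $s+1-k$. The group $\mathbb Z^2$ acts on $V$ by $\Phi_j\mapsto\Phi_j(\cdot+\ell_j(n))$. Let $\Lambda\subset\bigoplus_{k<s}V^k$ be the lattice of tuples whose coefficients lie in $sM\mathbb Z$.

**Lemma 3.** *Every $\mathbb Z^2$-orbit is equidistributed in the torus $V/\Lambda$.*

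*Proof.* The vectors $(a_j\ell_j(n)^{s-k})_j$ lie in $V^k$, as one sees by differentiating $\sum a_j\ell_j^s=0$. They span a space of dimension $s-k+1$, so they span $V^k$.

A nontrivial character of the torus is given by a rational linear form $\psi$. Let $k$ be least such that $\psi$ does not vanish on $V^k$. Along an orbit, $\psi$ is a polynomial in $n$ whose leading homogeneous part is

$$\binom sk\frac1{s!\,\tau}\,\psi\big((a_j\ell_j(n)^{s-k})_j\big).$$

This part is non-constant and has an irrational coefficient, so Weyl's theorem applies. ∎

Consider a chain whose points are numbered consecutively and carry colours $g(n)\in\mathbb Z/M$. A *lift* is an integer sequence $G\equiv g\pmod M$ such that $\Delta^sG$ is the residue of $\Delta^sg$ of least absolute value. It is unique up to $M$ times an integer-valued polynomial.

**Lemma 4.** *Suppose that, for an ergodic measure on such chains, the following hold almost surely.*

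*(i) The points are matched in order, measurably and equivariantly, with reference points $\bar x(n)=\bar x(0)+\kappa n$. Here $\kappa$ is fixed and $\bar x(0)\le0<\bar x(1)$.*

*(ii) $G=F+u$, where $F$ is a polynomial of degree $s$ with a fixed irrational leading coefficient, and $u$ is bounded with $\sup u=0$.*

*Then $u(n)$ and $F(n)\bmod M$ are functions of the chain. Given $\mathcal Z_{s-1}$, the value $F(n)$ is uniformly distributed modulo $M$. The measure has no description of step $s-1$.*

*Proof.* The first claim follows from the uniqueness of the lift. For an integer $q\ne0$ put $f=\exp(2\pi i qF(0)/M)$. Then

$$f(T_t\xi)=\exp\big(2\pi i qF(\lfloor(t-\bar x(0))/\kappa\rfloor)/M\big).$$

In (3) with $k=s$, write $h_c=\kappa(m_c+\eta_c)$ with $m_c\in\mathbb Z$ and $0\le\eta_c<1$. For fixed $\xi$ and $\eta$, the phase of the integrand is a polynomial in $m$, and its coefficient of $m_1\cdots m_s$ is irrational. Weyl's theorem gives $\|f\|_s=0$. This proves uniformity for $n=0$, and translation gives it for all $n$.

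A description of step $s-1$ would make the chain a factor of an ergodic finite extension of an $(s-1)$-step pro-nilflow $Z$. There $\mathbb E(f\mid Z)=0$ for all $q\ne0$. So $F(0)\bmod M$ would be both uniform and finitely supported given $Z$, a contradiction. ∎

*Proof of Theorem 2(a).* Take $L=s+2$. The rule requires the lines to be $\ell_j\in\mathbb Z$ for $j\in J$, up to a common translation. It also requires their colours $g_j\in\mathbb Z/M$ to satisfy

$$\sum_{j\in J}g_j(\ell_j(n))\in\{-1,\dots,-(s+1)\}\pmod M\qquad(n\in\mathbb Z^2). \tag{7}$$

Choose $\Phi$ uniformly in $V/\Lambda$, put $g_j=\lfloor\Phi_j\rfloor\bmod M$, and translate the grid by a uniform point of the unit square. By (6), the sum of the floors is $-\sum_j\{\Phi_j\}$, so (7) holds almost surely. The state is ergodic by Lemma 3. It has no description of step $s-1$ by Lemma 4.

To see that it is locked, let $n+kv$, $k\in\mathbb Z$, be the lattice points on a line of family $i$. Choose $s$ of the other families. The space $V^1$ projects onto their $s$ coordinates. Hence, for almost every $\Phi$, each nonzero integer combination of their phases $\Phi_j(\ell_j(n+kv))$ has an irrational coefficient of $k$. These $s$ phases are therefore jointly equidistributed modulo $1$.

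When their fractional parts are all near $0$, the sum $\sum_{j\in J}\{\Phi_j\}$ equals $1$. When they are all near $1$, it equals $s+1$. So both extreme values in (7) occur on the line. As $M>2s$, any change of its colour violates (7). ∎

### 3.2 Example: polynomial colours on Fibonacci lines

We now prove Theorem 2(b). Add the form $\ell_*(p)=p_1+p_2/\tau$, so that $L=s+3$. All gaps are short, of length $\tau$, or long, of length $\tau^2=\tau+1$. The first two requirements concern positions.

**(R1)** The chain $\xi_\infty$ has no two consecutive short gaps.

Let $\xi'$ consist of the points $x/\tau$, where $x\in\xi_\infty$ is followed by a long gap. By (R1), its gaps are again $\tau$ and $\tau^2$.

**(R2)** Consider the triples $(\xi_{j-1},\xi_\infty,\xi_j)$ for $1\le j\le s$, and $(\xi_0,\xi',\xi_*)$. In each, if $x$ belongs to the first chain and $x'$ to the second, then $x+x'$ or $x+x'-1$ belongs to the third.

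These conditions are checked near crossings of lines, and they imply property 2. The analysis of one triple below is essentially the theorem on Sturmian lattices in [10].

Write the points of the three chains as $x(n)=t+n\tau+h(n)$, and similarly with one and two primes. Here the *heights* $h,h',h''$ are integers and $t''=t+t'$. Since $\tau$ is irrational, (R2) says that, for a suitable numbering,

$$h(n)+h'(n')-h''(n+n')\in\{0,1\}. \tag{8}$$

So all three heights are additive up to a bounded error, and they equal $\nu n+O(1)$ with a common $\nu$. The number $\nu$ is the frequency of long gaps in every chain. By the definition of $\xi'$, its frequency of long gaps is also $(1-\nu)/\nu$. Therefore $\nu=1/\tau$.

The bounded sequences $h(n)-n/\tau$, and their primed versions, are dense modulo $1$. So their oscillations $W,W',W''$ are at least $1$. Any two of the three indices in (8) can be chosen freely. Choosing them near the suprema, and then near the infima, gives $W+W'-W''\le1$ and the two similar inequalities. Hence $W=W'=W''=1$, and equality holds throughout. With $w=\inf(h(n)-n/\tau)$ we obtain

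$$h(n)=\lceil n/\tau+w\rceil,\qquad w''=w+w' . \tag{9}$$

The first formula can fail at one index at most, and in any state this has probability zero. Thus each chain obeys (1) up to scale, and $\xi_0,\xi_\infty$ determine all positions. Moreover

$$x(n)=\bar x(n)+\theta(n),\qquad \bar x(n)=t+w+\sqrt5\,n,\qquad \theta(n)=h(n)-n/\tau-w\in[0,1).$$

The points $\bar x(n)$ serve as reference points. For $j\le s$ they satisfy $\bar x_j(\ell_j(n))=\bar x_0(n_1)+j\bar x_\infty(n_2)$, and $w_j=w_0+jw_\infty$.

Conversely, generic $w_0,w_\infty$ give a solution of (R1) and (R2) by (9). One only has to check that $\xi'$ is again of the form (9). The point of $\xi_\infty$ that has height $k$ and is followed by a long gap has index $\lfloor\tau(k-w_\infty)\rfloor$. So $\xi'$ has the heights $\lfloor k/\tau-\tau w_\infty\rfloor$, as required.

Now give each line of family $j\in J$ a colour $g_j(n)\in\mathbb Z/M$. For $j\le s$ give it a second colour, an integer $c_j(n)\in I_j$. Here $I_j$ is the range of the linear form

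$$-(\Delta^{s-1}\varphi)(0)-a_j\theta,\qquad \varphi(0),\dots,\varphi(s-1),\theta\in(0,1).$$

It is an open interval with integer endpoints and length at least $3$. The last requirement is the following.

**(R3)** For each square $n_0+[0,s]^2$ in $\mathbb Z^2$, one can choose the additive constants in $h_0,h_\infty$ and integer sequences $G_j\equiv g_j\pmod M$ so that, at each point $n$ of the square,

$$S(n):=\sum_{j\in J}G_j(\ell_j(n))\in\{-1,\dots,-(s+1)\}, \tag{10}$$

$$\Delta^{s-1}G_j=a_jh_j+c_j\quad(j\le s),\qquad|\Delta^sG_\infty|\le s!+2^s. \tag{11}$$

In (11), the sequences of family $j$ are evaluated at $\ell_j(n)$. The condition (R3) involves a bounded part of the grid, so (R1)–(R3) define an Ammann rule once we know that they have a solution.

Let $\Phi\in V$ be generic. Since $V^{s-1}=\{(a_j\ell_j(v))_j:v\in\mathbb R^2\}$, there are unique $w_0,w_\infty$ such that

$$\Delta^{s-1}\Phi_j(n)=a_j(n/\tau+w_0+jw_\infty)\qquad(j\le s). \tag{12}$$

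Define the positions by (9), put $G_j=\lfloor\Phi_j\rfloor$, and define $c_j$ by (11). Then $c_j=-\Delta^{s-1}\{\Phi_j\}-a_j\theta_j$ lies in $I_j$, and (R3) holds. We call this the grid *coded by* $\Phi$. Up to translation it depends only on $\Phi\bmod\Lambda$.

**Lemma 5.** *In every ergodic state of this rule, almost every grid is a translate of the grid coded by some $\Phi\in V$.*

The proof is in Appendix B.

A given patch occurs at the crossing with index $n$ exactly when the shifted $\Phi$ lies in a certain finite union of polytopes in $V/\Lambda$. By Lemma 3, all coded grids have the same patch frequencies. By Lemma 5, the rule has a single state. By Lemma 4, this state has no description of step $s-1=L-4$. This proves Theorem 2(b). ∎

For $s=2$ the rule has five directions, as the Penrose rule does, and it satisfies the spacing condition of [3]. But the constant term of $\Phi_0$ is independent of $w_0$ and $w_\infty$. So the phases of the cells with any given colour $g_0$ fill the whole torus, and they do not determine the basis.

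## 4. Diffraction in quasicrystals

Let atoms be attached to a grid according to its local patches, giving a density $\rho$. For a continuous test function $\phi$ of compact support, $(\phi*\rho)(0)$ is a function on $\Omega$. Its spectral measure is $|\hat\phi|^2$ times the diffraction measure [16].

A state with a description of step $1$ and one sheet per family is a factor of a compact group rotation. All such densities then have pure point diffraction. This is the situation considered in [3]. By Theorem 1(c), a planar rule in three directions with a single state can depart from it only through a finite number of sheets.

With five directions a further departure is possible. In the example of Section 3.2, put an atom of weight $\exp(2\pi i g_0/M)$ at each crossing of the families $0$ and $\infty$. By Lemma 4, these weights are orthogonal to $\mathcal Z_1$, and hence to all eigenfunctions. The positions of the atoms are measurable with respect to the eigenfunctions. So $(\phi*\rho)(0)$ is orthogonal to all eigenfunctions, and the diffraction of $\rho$ has no Bragg peaks.

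## 5. Conclusion

The reconstruction of a quasicrystal from its Ammann lines by regions extends to every rule with a single state, in every dimension, and no spacing law has to be assumed. The regions lie in a pro-nilflow whose step is bounded by the directions alone, and the number of sheets is bounded. Every other rule has at least one state with such a description, and all its locked ergodic states have one.

The theorem does not compute the regions, and for the Penrose matching the polygons of [3] are more explicit. In the plane the step $L-2$ is optimal for locked states. For rules with a single state, the largest step needed is $L-3$ or $L-2$ when $L\ge5$. We have not decided which.

## Appendix A. Regularity for a rule with a single state

Let $\mu$ be the only state, fix $i$, and keep the notation of the proof of Theorem 1. All statements about $y$ hold almost surely. We use two principles.

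First, let $N(y)\subset C(y)$ be a nonempty finite set that depends measurably and equivariantly on $y$. Choosing $\xi_i$ uniformly in $N(y)$ gives a state, which must be $\mu$. So all such sets coincide with one set $\Sigma(y)$. This applies to the minimal members and, by reversing the order, to the maximal ones. Hence no member of $\Sigma(y)$ admits a bounded change within $C(y)$, and $\mu$ is locked.

Second, an equivariant set $A(y)\subset\mathbb R$ is either empty or unbounded in both directions. Otherwise its supremum or infimum would have a translation-invariant probability distribution.

**Step 1. Different members of $\Sigma(y)$ agree on no frame.** By Lemma 1, the centres of the frames on which two different members agree form an interval other than $\mathbb R$. The finite endpoints of the nonempty such intervals form a finite equivariant set. That set must be empty.

**Step 2. $C(y)=\Sigma(y)$.** Say that a chain *touches* a member of $\Sigma(y)$ at $t$ if they agree on the frame centred at $t$.

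Consider the set of $t$ for which some chain of $C(y)$ touches nothing on $[t,\infty)$. If it is nonempty, it is all of $\mathbb R$ by the second principle. By compactness, some chain then touches nothing at all. Such chains form a $K$-bundle, and its minimal members contradict the first principle. By this and the symmetric argument, every chain of $C(y)$ touches members of $\Sigma(y)$ arbitrarily far to the right and to the left.

A chain that touches only one member equals it, since that member admits no bounded change. So if $C(y)\ne\Sigma(y)$, there is an *exit*: a chain that touches one member at some $t$ and a different member later.

By the second principle, exits occur for arbitrarily large $t$. The members having exits for arbitrarily large $t$ thus form a nonempty equivariant set, which is all of $\Sigma(y)$ by the first principle. Splice successive exits until a member repeats. This gives a chain of $C(y)$ that equals one member outside a bounded set and touches another. By Step 1 it is a nontrivial bounded change, a contradiction.

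**Step 3. Closing the graph.** Let $\Gamma_i\subset Z_i\times\{\text{chains}\}$ be the support of $\int\delta_u\otimes\mu_{i,u}\,d\lambda_i(u)$, and let $\Gamma_i(u)$ be its fibres. We claim that $\Gamma_i(z_i)\subset C(y)$ almost surely.

Orbit closures of translation actions on nilmanifolds are minimal, distal and uniquely ergodic [17]. So the support $Z$ of $\lambda$ has these properties. A distal extension of minimal systems carries a continuous equivariant family of probability measures on its fibres [18]. For $Z\to Z_i$ this gives a continuous disintegration $u\mapsto\lambda^u$ of $\lambda$.

By Lemma 2 with $k=1$, the variables $z_i$ and $z_j$ are independent for $j\neq i$. So every $\lambda^u$ has $j$-th marginal $\lambda_j$. Put

$$\pi^u=\int\bigotimes_{j\ne i}\mu_{j,z_j}\,d\lambda^u(z).$$

This is the conditional law of $y$ given $z_i=u$. It is weakly continuous in $u$. To see this, test it on a product of continuous functions $f_j(\xi_j)$, and approximate each function $z_j\mapsto\int f_j\,d\mu_{j,z_j}$ in $L^1(\lambda_j)$ by a bounded continuous one. The error is uniform in $u$, because the marginals of $\lambda^u$ do not depend on $u$.

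Since $\Omega$ is closed, the set of pairs $(u,\xi)$ with $\pi^u\{y:\xi\in C(y)\}=1$ is closed. It has full measure by (5), so it contains $\Gamma_i$. Taking a countable dense subset of $\Gamma_i(u)$ proves the claim.

By Step 2, $\Gamma_i(u)$ is finite for almost every $u$, and its size $m_i$ is constant by ergodicity. Replacing $\mu_{i,u}$ in (5) by the uniform measure on $\Gamma_i(u)$ gives a state, which is again $\mu$. Step 3 used only the form (5) and the measure $\lambda$. So we may make this replacement for each $i$ in turn, and we obtain a description with closed graphs.

**Step 4. Continuity.** By Step 1 and the choice of $\delta$, the $m_i$ chains of a typical $\Gamma_i(u)$ are at mutual distances at least some fixed $\delta'>0$. Typical points are dense and the graph is closed. So every fibre contains $m_i$ chains with this separation.

Let $|\Gamma_i(u)|=m_i$ and $u_n\to u$. Any limit of the sets $\Gamma_i(u_n)$ lies in $\Gamma_i(u)$ and has at least $m_i$ elements, so it equals $\Gamma_i(u)$. Hence $\Gamma_i$ is continuous almost everywhere. This proves Theorem 1(c). ∎

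## Appendix B. Calculation of the colours in Lemma 5

**Step 1. Global lifts.** Take the sequences $G_j$ given by (R3) on one square, and extend them to lifts on $\mathbb Z$. Applying (R3) on the other squares shows that $\Delta^sG_j=a_j\Delta h_j+\Delta c_j$ everywhere for $j\le s$. Thus (11) holds everywhere, and every $\Delta^sG_j$ is bounded by a constant depending only on $s$.

Also $\sum G_j(\ell_j(n))=S(n)+MP(n)$, with $S$ in the range (10) and $P$ integer-valued. All $s$-th differences of $MP$ in the coordinate directions are bounded in terms of $s$ alone. Since $M$ is large, they vanish. So $P$ is a polynomial of degree less than $s$ that vanishes on the square. Hence $P=0$, and (10) holds everywhere.

**Step 2. Polynomial approximation.** Put $b=s!$. For $j\ne i$ in $J$ there is an integer vector $v_j$ with $\ell_j(v_j)=0$ and $\ell_i(v_j)=b$. Take differences of (10) along the $s+1$ vectors $kv_j$. This shows that the $(s+1)$-th difference of $G_i$ with step $kb$ is bounded uniformly in $k$.

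A function on $\mathbb Z$ whose $(s+1)$-th differences with all steps are uniformly bounded is a polynomial of degree at most $s$ plus a bounded function [19]. So on each residue class modulo $b$, the sequence $G_i$ is a polynomial plus a bounded term.

Write these polynomials together as $\sum_{\zeta^b=1}\zeta^nQ_\zeta(n)$. For $\zeta\ne1$ the operator $\Delta^s$ preserves the degree of $Q_\zeta$. Since $\Delta^sG_i$ is bounded, these $Q_\zeta$ are constant. Therefore $G_i=F_i+u_i$, with $F_i$ a polynomial and $u_i$ bounded. We normalize $\sup u_i=0$.

The polynomial $\sum F_j(\ell_j(n))$ is bounded, so it is a constant $-\gamma$, and

$$\sum_{j\in J}u_j(\ell_j(n))=S(n)+\gamma. \tag{13}$$

The number $\gamma$ is translation invariant, hence almost surely constant. The leading coefficient of $F_j$ is $a_j/(s!\,\tau)$. This follows from (11) for $j\le s$, and then from the constancy of the sum for $j=\infty$. So Lemma 4 applies to each family in $J$.

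**Step 3. The errors have width one.** Condition on the factors $\mathcal Z_{s-1}$ of all $s+2$ chains of $J$. Since $s\ge2$, these determine the reference points, which we use to number the lines.

Any $s+1$ of the chains are conditionally independent, each with its conditional law given its own factor. This is the second assertion of Lemma 2 with $k=s$. There $l$ is the omitted family, and the $v_c$ are the directions of the $s$ families other than $i$ and $l$.

Let $u_j^+(n)$ and $u_j^-(n)$ be the conditional essential supremum and infimum of $u_j(n)$, and put $W_j=u_j^+-u_j^-$. By Lemma 4, $u_j(n)$ is conditionally uniform modulo $1$, so $W_j\ge1$.

Fix $n\in\mathbb Z^2$ and evaluate the sequences of family $j$ at $\ell_j(n)$. Conditional independence, (10) and (13) give, for each $l\in J$,

$$\sum_{j\ne l}u_j^++u_l^-\le\gamma-1,\qquad\sum_{j\ne l}u_j^-+u_l^+\ge\gamma-s-1. \tag{14}$$

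Subtracting gives $\sum_{j\ne l}W_j-W_l\le s$. Summing over the $s+2$ values of $l$ gives $\sum_jW_j\le s+2$. So every $W_j$ equals $1$, and equality holds in (14). In particular,

$$\sum_{j\in J}u_j^+(\ell_j(n))=\gamma. \tag{15}$$

Put $\Phi_j=F_j+u_j^+$. Almost surely $G_j=\lfloor\Phi_j\rfloor$ and $\sum\Phi_j(\ell_j(n))=0$.

Taking differences of (15) along the vectors $v_j$ shows that the $(s+1)$-th difference of $u_i^+$ with step $b$ vanishes. As $u_i^+$ is bounded, it has period $b$.

**Step 4. The link with the positions.** For $j\le s$ put

$$\varepsilon(n)=\Delta^{s-1}\Phi_j(n)-a_j(n/\tau+w_j),\qquad\varphi=\{\Phi_j\}.$$

The sequence $\varepsilon$ has period $b$, and (11) becomes

$$c_j(n)=\varepsilon(n)-\Delta^{s-1}\varphi(n)-a_j\theta_j(n). \tag{16}$$

Fix a residue class modulo $b$, on which $\varepsilon$ is constant. On it, the sequences $\Phi_j,\Delta\Phi_j,\dots,\Delta^{s-2}\Phi_j,\theta_j$ are, modulo $1$, polynomials of degrees $s,\dots,2,1$ with irrational leading coefficients. By Weyl's theorem, the vector $(\varphi(n),\dots,\varphi(n+s-2),\theta_j(n))$ is equidistributed in $[0,1)^s$.

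The remaining value $\varphi(n+s-1)$ enters (16) with coefficient $-1$. It is the unique number in $[0,1)$ that makes (16) an integer. It follows that $c_j$ takes every integer value in $\varepsilon+I_j$.

The interval $I_j$ is open, has integer endpoints and has length greater than $1$. If $\varepsilon\ne0$, then $\varepsilon+I_j$ contains an integer outside $I_j$, which the rule forbids. So $\varepsilon=0$ on every class, and (12) holds.

Consequently $\Delta^su_j^+=0$, and the bounded sequence $u_j^+$ is constant for $j\le s$. By (15), $u_\infty^+$ is constant too. Thus $\Phi\in V$, and the grid is coded by $\Phi$. ∎
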